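\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\on}{\operatorname}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{On the orbits of non-Hamiltonian circle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the fundamental groups of closed symplectic manifolds that carry a non-Hamiltonian circle action with isolated fixed points, together with the conjugacy classes that can be represented by orbits. Non-contractible orbits occur from dimension six on, which answers a question of Henigman and Karshon. We also determine the second Betti numbers of reduced spaces of free actions with contractible orbits.
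\end{abstract}

\maketitle

\section{Introduction}
Let $(M,\om)$ be a closed connected symplectic manifold, with a symplectic action of the circle $S^1=\R/\Z$. An orbit with stabilizer $\Z_m$ is an oriented embedded circle, and so represents a conjugacy class
\begin{equation}\label{eq:class}
[g]\subset \pi_1(M).
\end{equation}
If the action has a fixed point, every orbit map $S^1\to M$ is null-homotopic, and hence $g^m=1$. For Hamiltonian actions one has $g=1$, by a result of Henigman and Karshon \cite{HK}. This covers all actions with fixed points in dimension at most four, since these are Hamiltonian by a theorem of McDuff \cite{McD}.

In dimension six there are non-Hamiltonian actions with fixed points. The first example, due to McDuff \cite{McD}, has a union of $2$-tori as its fixed point set. Examples with isolated fixed points were constructed by Tolman \cite{To} and by Jang and Tolman \cite{JT}. Henigman and Karshon point out that all orbits are contractible in each of these cases. They give a smooth action with fixed points and a non-contractible orbit, and ask whether there is a symplectic one \cite[Question 8.1]{HK}.

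We will show that there is, and describe all possibilities for \eqref{eq:class} when the fixed points are isolated. In any even dimension $\ge 6$, a group $G$ arises as $\pi_1(M)$ for a non-Hamiltonian action with finite, non-empty fixed point set if and only if
\[ G\cong \pi\rtimes\Z,\qquad \pi\ \text{finitely presented}. \]
Finitely many prescribed elements of $G$ can be represented by orbits if and only if, for some such decomposition, each of them has finite order and commutes with an element outside $\pi$. The precise statement is Theorem \ref{th:main}. The examples are symplectic sums in the sense of Gompf \cite{Go}. The fixed points come from a fibration by $4$-tori containing Mumford's degeneration of abelian surfaces \cite{Mu}, and the exceptional orbits come from a free quotient by a cyclic group. Gompf's method of killing relators along tori does not directly produce an arbitrary action of $\Z$ on $\pi$. We therefore impose the relations along surface bundles, using Mihailova's fiber product \cite{Mi}.

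In Section \ref{sec:free} we take up a second question from \cite[Section 8]{HK}. Free symplectic circle actions with contractible orbits were found by Kotschick \cite{Ko}; their reduced spaces are K3 surfaces, with $b_2=22$. Henigman and Karshon prove that $b_2=1$ is impossible for the reduced spaces of such an action, and ask which values occur. We show that every value $b_2\ge 2$ does (Theorem \ref{th:betti}). The proof uses families of K3 surfaces over a torus, as in the work of Mart\'{\i}nez Torres \cite{MT} and Zwaan \cite{Zw} on Poisson manifolds of compact type.

\section{Preliminaries}
Throughout, an \emph{action} is a symplectic circle action, and $\xi$ is its generating vector field. For $m\ge 1$ we denote by $T_m$ the torus $(\R/\Z)^4$ with coordinates $(\phi,t,s,\theta)$, with symplectic form
\[ m\,d\phi\wedge dt+ds\wedge d\theta, \]
and with the action by translation in $\phi$. The letters $\phi,t,s,\theta$ also stand for the corresponding generators of $\pi_1(T_m)$. We write $\eps M$ for $M$ with its symplectic form multiplied by $\eps>0$.

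\subsection{Circle-valued moment maps}\label{sec:moment}
The periods of the closed $1$-form $\iota_\xi\om$ are integrals of $\om$ over tori. Suppose the action is not Hamiltonian. After a small invariant perturbation and a rescaling of $\om$, the group of periods is $\Z$. We obtain a moment map $\Phi\colon M\to\R/\Z$, inducing an epimorphism $\pi_1(M)\to\Z$; see \cite{McD}. The critical points of $\Phi$ are the fixed points. If they are isolated, they are non-degenerate and of even index.

\subsection{Equivariant sums}
\begin{defn}
A \emph{summable submanifold} is a closed, connected, invariant symplectic submanifold $S\subset M$ of codimension $2$, such that the action on $S$ is free and the normal bundle is equivariantly trivial.
\end{defn}
By the equivariant symplectic neighborhood theorem, $S$ has a neighborhood $S\times D^2$, with the product form and with the trivial action on the disk. Suppose $S$ is embedded as a summable submanifold in both $M$ and $M'$. The sum $M\#_S M'$ of \cite{Go} is obtained by removing $S$ and gluing the two punctured neighborhoods by an area-preserving map of punctured disks. It carries an action, whose fixed points are those of $M$ and $M'$.

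\begin{lemma}\label{lem:sum}
If the meridian of $S$ is null-homotopic in $M-S$ or in $M'-S$, then $\pi_1(M\#_SM')$ is the push-out of $\pi_1(M)\leftarrow\pi_1(S)\to\pi_1(M')$.
\end{lemma}
\begin{proof}
This is van Kampen's theorem, since killing the meridian turns the fundamental groups of $M-S$, $M'-S$ and $S\times S^1$ into those of $M$, $M'$ and $S$.
\end{proof}

Let $t\colon V\to S^1$ be a fiber bundle with closed total space, and let $\sigma$ be a closed $2$-form on $V$ that is symplectic on the fibers. For any $c>0$, the form
\begin{equation}\label{eq:susp}
\sigma+c\,d\phi\wedge dt
\end{equation}
on $V\times S^1$ is symplectic, and translation in $\phi$ is a free action.

\begin{lemma}\label{lem:moser}
Suppose the fibers of $V$ are oriented surfaces, and $\sigma_0,\sigma_1$ are cohomologous closed $2$-forms, positive on the fibers. Then the corresponding forms \eqref{eq:susp} are related by an equivariant isotopy.
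\end{lemma}
\begin{proof}
All convex combinations of $\sigma_0$ and $\sigma_1$ are positive on the fibers, so Moser's argument applies. It is equivariant because the primitive of $\sigma_1-\sigma_0$ is pulled back from $V$.
\end{proof}

\subsection{Surface bundles}\label{sec:surf}
A \emph{surface bundle} will mean an oriented bundle $t\colon V\to S^1$ whose fibers are closed connected surfaces.

\begin{lemma}\label{lem:bundle}
Let $K\to\Z$ be an epimorphism with finitely generated kernel. There is a surface bundle $V$, with fibers of genus $\ge 2$, and an epimorphism $\pi_1(V)\to K$ compatible with the maps to $\Z$.
\end{lemma}
\begin{proof}
Write $K=A\rtimes_\psi\Z$, and let $a=(a_1,\ldots,a_k)$ be non-empty and generate $A$. The $2k$-tuples
\[ (a,1),\quad (a,\psi(a)),\quad (1,\psi(a)),\quad (\psi(a),1) \]
are related by Nielsen moves. Hence $\psi$ lifts to an automorphism of the free group of rank $2k$, along the epimorphism onto $A$ given by $(a,1)$. Every automorphism of a free group is induced by an orientation-preserving diffeomorphism of a handlebody \cite{McM}. Take the mapping torus of its restriction to the boundary.
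\end{proof}

Let $T^\circ$ be a $2$-torus with an open disk removed, and let $a,b\subset T^\circ$ be simple closed curves meeting transversally in one point. Any element of $\pi_1(V)$ of degree $k>0$ over $S^1$ is represented by an embedded loop transverse to the fibers. To \emph{insert a handle} along this loop is to replace a tubular neighborhood $D^2\times S^1$ by $T^\circ\times S^1$. The result is a surface bundle, in which each fiber contains $k$ copies of $T^\circ$. It comes with a fiber-preserving collapsing map to $V$, which is surjective on $\pi_1$.

Suppose we are given an epimorphism $\pi_1(V)\to K$ taking the loop to $h$, and that $g\in K$ commutes with $h$. Then we obtain an epimorphism from the new fundamental group to $K$ by sending
\begin{equation}\label{eq:handle}
a\mapsto g,\qquad b\mapsto 1,\qquad S^1\mapsto h .
\end{equation}
We also record that the handle supports a closed $1$-form, pulled back from a compactly supported form on the interior of $T^\circ$, whose restriction to $a$ is positive with integral $1$. We call it the \emph{form of the handle}.

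\section{Fundamental groups and orbits}

\subsection{Necessary conditions}
\begin{prop}\label{prop:nec}
Let $M$ be a closed connected symplectic manifold with a non-Hamiltonian action whose fixed point set is finite and non-empty. Let $d\colon\pi_1(M)\to\Z$ be the epimorphism induced by a moment map as in Section \ref{sec:moment}.
\begin{enumerate}
\item[(i)] The kernel of $d$ is finitely presented.
\item[(ii)] If $g$ is represented by an orbit, then $g$ has finite order, and $d$ is non-zero on the centralizer of $g$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Let $\wt M$ be the connected infinite cyclic cover defined by $d$. The action lifts, and $\Phi$ lifts to a proper Morse function $\wt M\to\R$, unbounded in both directions. All indices and coindices are even. There is no local minimum, since in the absence of $1$-handles it would lie in a component of $\wt M$ on which the function is bounded below. Similarly there is no local maximum. Thus all handles have index $\ge2$, from above as well as from below, and the regular level sets are connected.

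By an \emph{orbit loop} we mean a loop $[0,\tfrac1m]\ni r\mapsto r\cdot x$, where $x$ is fixed by $\Z_m$. For a connected invariant subset $X\subset\wt M$, let $R(X)\subset\pi_1(X)$ be the normal subgroup generated by those orbit loops in $X$ that are null-homotopic in $\wt M$. Let $X$ be the region between two regular level sets, containing at most one critical level, and let $P$ be either of its boundary components. We claim that
\begin{equation}\label{eq:iso}
\pi_1(P)/R(P)\to\pi_1(X)/R(X)
\end{equation}
is an isomorphism.

Use the gradient flow of an invariant metric. The map $\pi_1(P)\to\pi_1(X)$ is onto, and its kernel is normally generated by the attaching circles of the $2$-handles. These are orbits, so the kernel lies in $R(P)$. Moreover, the flow towards $P$ deforms any orbit loop in $X$, through orbit loops, either into $P$ or to a fixed point. Hence $R(P)$ maps onto $R(X)$, which proves the claim.

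By van Kampen's theorem, $\pi_1(\wt M)$ is the colimit of the groups $\pi_1(P)$ and $\pi_1(X)$ for a decomposition of $\wt M$ into such regions. All the subgroups $R$ map trivially to it, so \eqref{eq:iso} gives $\pi_1(\wt M)\cong\pi_1(P)/R(P)$. The free homotopy class of an orbit loop in $P$ depends only on $m$ and on the component of $P^{\Z_m}$ containing it. Since the action on the compact manifold $P$ is locally free, there are finitely many such classes. Thus $\ker d=\pi_1(\wt M)$ is finitely presented.

(ii) We may assume $g\ne1$. Let $\Z_m$ be the stabilizer of the orbit, so that $g^m=1$, and let $C$ be the component of $M^{\Z_m}$ containing it. This is a closed symplectic submanifold with an action of $S^1/\Z_m$. In particular, the class of the orbit is central in $\pi_1(C)$. There is no fixed point in $C$, since otherwise $g=1$. Hence $d\Phi$ has no zeros on $C$, and is therefore not exact on $C$. That is, $d$ is non-zero on $\pi_1(C)$.
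\end{proof}

\subsection{A fibration by $4$-tori}
Let $L=\Z^4$ be the symplectic lattice with basis $\gamma,\gamma^*,u,v$, where $\langle\gamma,\gamma^*\rangle=\langle u,v\rangle=1$ and the two pairs are orthogonal. We identify $L_\R/L$ with $T_1$, so that $\gamma$ generates the action. Let $J\subset\on{Sp}(L)$ be the stabilizer of $\gamma$. Call $\delta\in\gamma^\perp$ \emph{admissible} if its image in $\gamma^\perp/\Z\gamma$ is primitive, and put
\[ D_\delta(x)=x+\langle\delta,x\rangle\delta . \]

\begin{lemma}\label{lem:monoid}
The products of transvections $D_\delta$, with $\delta$ admissible, form a subgroup $J'\subset J$. It contains the square of every element of $J$.
\end{lemma}
\begin{proof}
For admissible $\delta$ there is an admissible $\delta'$ with $\langle\delta,\delta'\rangle=1$, and then $(D_\delta D_{\delta'})^6=1$. Hence $J'$ is closed under inversion. It maps onto $\on{Sp}(\gamma^\perp/\Z\gamma)=\on{SL}(2,\Z)$.

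The kernel of $J\to\on{SL}(2,\Z)$ is a Heisenberg group. The map $g\mapsto g\gamma^*-\gamma^*$ takes it onto $\gamma^\perp/\Z\gamma$, with kernel generated by the element $D_\gamma$, which is central in $J$. The elements $D_{u+\gamma}D_u^{-1}$ and $D_{v+\gamma}D_v^{-1}$ of $J'$ map to $u$ and $v$, and their commutator is $D_\gamma^{\pm2}$. Thus $J=J'\cdot\langle D_\gamma\rangle$ and $D_\gamma^2\in J'$.
\end{proof}

We will use two families of principally polarized abelian surfaces over a disk, each with one singular fiber.

The first family $W_1$ is the product of a fixed elliptic curve with the Tate curve, the family of elliptic curves with one nodal fiber. The circle acts freely, by translations of the fixed curve. Any admissible $\delta$ can be completed to a symplectic basis containing $\gamma$. Hence we may identify a smooth fiber with $T_1$, preserving the polarization and the action, so that the vanishing cycle is $\delta$ and the monodromy is $D_\delta^{\pm1}$. The sign is the same for all $\delta$, and is irrelevant since $J'$ is also the set of products of the $D_\delta^{-1}$.

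The second family $W_2$ is given by Mumford's construction \cite{Mu}; see also \cite{HKW}. Triangulate $\R^2$ by the lines $x\in\Z$, $y\in\Z$ and $x-y\in\Z$. The cones over the simplices in $\R^2\times\{1\}$ define a smooth toric threefold, whose open orbit has coordinates $(z_1,z_2,q)$. Put $Q=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. The lattice $Q\Z^2$ acts on the triangulation by translations, and hence on the threefold by $(z,q)\mapsto(q^\ell z,q)$. This action is free and properly discontinuous on $\{|q|<1\}$, and the quotient $W_2$ is proper over the disk. Its fiber over $q=e^{2\pi i\tau}$ is
\[ \C^2/(\Z^2+\tau Q\Z^2). \]
The triangulation is the Delaunay decomposition for the form $x^2-xy+y^2$, which is a multiple of $Q^{-1}$. Consequently a multiple of the principal polarization extends to a relatively ample line bundle on $W_2$.

Let the circle act on $W_2$ by $(z_1,z_2)\mapsto(\lambda z_1,\lambda^{-1}z_2)$. The vector $(1,-1)$ is not parallel to any edge, so the fixed points correspond to the triangles modulo $Q\Z^2$. There are six of them. Since $(1,-1)$ is primitive, we may again identify a smooth fiber with $T_1$. The monodromy lies in $J$.

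After shrinking the disks, both families have the following properties.
\begin{enumerate}
\item[(a)] The zero section and the inversion of the smooth fibers extend to $W_j$.
\item[(b)] There is a K\"ahler form on $W_j$, invariant under the circle and under inversion, which represents the principal polarization on the smooth fibers. (Average over the compact group generated by the circle and the inversion.)
\item[(c)] The map $L=\pi_1(T_1)\to\pi_1(W_j)$ is onto. Its kernel is $\Z\delta$ for $W_1$. For $W_2$, the kernel contains $\gamma$ and is contained in $\gamma^\perp$.
\end{enumerate}
Surjectivity in (c) follows from the existence of the zero section. For $W_2$, the class $\gamma$ dies because there is a fixed point. The toric covering shows that the kernel lies in the Lagrangian sublattice $\Z^2\subset L$, which contains $\gamma$.

\begin{prop}\label{prop:F}
For every $m\ge1$ there is a closed connected symplectic $6$-manifold $F_m$ with an action whose fixed point set is finite and non-empty, and with a summable submanifold $T_m\subset F_m$, such that:
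\begin{enumerate}
\item[(i)] the meridian of $T_m$ is null-homotopic in $F_m-T_m$;
\item[(ii)] $\pi_1(T_m)\to\pi_1(F_m)$ is onto, with kernel generated by $\phi,s,\theta$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{lem:monoid}, there is a relation in $J$ consisting of two copies of the monodromy of $W_2$, followed by monodromies of type $W_1$. Appending the relation $(D_uD_v)^6=1$, or its inverse, we may assume that $u$ and $v$ occur as vanishing cycles. The relation defines a flat $T_1$-bundle with linear monodromy over the complement of finitely many disks in $S^2$. Over a punctured disk, each $W_j$ is a bundle of tori with a zero section, and so is canonically such a flat bundle. Gluing in the $W_j$, we obtain a closed manifold $f\colon F_1\to S^2$ with a smooth circle action having twelve fixed points.

The flat bundle carries a closed invariant $2$-form $\eta_0$, given in flat trivializations by the form of $T_1$. Let $\eta_1$ be one of the K\"ahler forms from (b). Over an annulus around the singular value, the class of $\eta_1-\eta_0$ vanishes on the fiber. By the Wang sequence, it lies in a quotient of $H^1(T_1;\R)$, on which inversion acts as $-1$. Since both forms are invariant under inversion, we conclude that $\eta_1-\eta_0=d\alpha$, and we may take $\alpha$ to be $S^1$-invariant. Interpolate between the two forms by $\eta_0+d(\chi\alpha)$, where $\chi$ is a cut-off function on the base. On each fiber this is a convex combination of K\"ahler forms.

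In this way we obtain a closed invariant form $\eta$ on $F_1$, symplectic on the smooth fibers and K\"ahler near the singular ones. By Thurston's argument \cite{Th}, the form $\eta+Cf^*\om_{S^2}$ is symplectic away from neighborhoods of the singular fibers when $C$ is large. On these neighborhoods it is K\"ahler. A fiber of the flat part is a summable copy of $T_1$.

Property (i) holds because the zero section extends over all of $S^2$. By (c) and van Kampen's theorem, $\pi_1(F_1)$ is the quotient of $L$ by a subgroup of $\gamma^\perp$ containing $\gamma,u,v$. That is, $\pi_1(F_1)=L/\gamma^\perp\cong\Z$, which is (ii). For general $m$, take $F_m$ to be the connected $m$-fold cover of $F_1$. The action lifts since $\gamma$ is null-homotopic, and the pre-image of $T_1$ is $T_m$.
\end{proof}

\subsection{Exceptional orbits}
\begin{prop}\label{prop:K}
For every $m\ge1$ there is a closed connected symplectic $6$-manifold $K_m$ with an action whose fixed point set is finite and non-empty, and with a summable submanifold $T_m\subset K_m$, such that:
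\begin{enumerate}
\item[(i)] $\pi_1(T_m)\to\pi_1(K_m)$ is onto, with kernel generated by $\phi,\theta,s^m$;
\item[(ii)] the image of $s$ is represented by an orbit in $K_m-T_m$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Z_m$ act freely on $S^2\times T_m$, with generator $(z,\phi)\mapsto(e^{2\pi i/m}z,\phi+\tfrac1m)$. The product form and the circle action descend to the quotient $K$. Over the poles of $S^2$, the stabilizer of the circle action on $K$ is $\Z_m$. Let $o$ be the class of an orbit over the north pole. Then $\pi_1(K)$ is free abelian on $o,t,s,\theta$, and a free orbit represents $o^m$.

For $h\in\{0,\tfrac1m\}$, choose points $z_h\in S^2$, different from the poles and lying on different parallels. Define embeddings $j_h\colon T_m\to K$ by
\[ j_h(\phi,t,s,\theta)=\big[\,e^{2\pi i hs}z_h,\ \phi+hs,\ t,\ s,\ \theta-mht\,\big]. \]
They are well-defined and equivariant, and they are symplectic since
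\[ m\,(d\phi+h\,ds)\wedge dt+ds\wedge(d\theta-mh\,dt)=m\,d\phi\wedge dt+ds\wedge d\theta . \]
Their images are disjoint. They are summable, because the rotation vector field of $S^2$ trivializes the normal bundles.

Let $K_m$ be the sum of $K$ and $F_m$ along $j_0$. By Lemma \ref{lem:sum}, $\pi_1(K_m)$ is obtained from $\pi_1(K)$ by killing $o^m,s,\theta$. It is therefore $\Z_m\times\Z$, with generators $o$ and $t$. In this group, $j_{1/m}$ sends $\phi,\theta$ to the identity, $s$ to $o$, and $t$ to $t$. Thus $j_{1/m}$ is the required embedding.
\end{proof}

For $m\ge2$, the manifold $K_m$ already has isolated fixed points and a non-contractible orbit. It remains to implant it into a manifold with prescribed fundamental group.

\subsection{Realizing the group}
\begin{prop}\label{prop:N}
Let $d\colon G\to\Z$ be an epimorphism with finitely presented kernel $\pi$. For $i=1,\ldots,r$, let $g_i,h_i\in G$ be commuting elements with $d(g_i)=0$ and $d(h_i)>0$, and let $m_i\ge1$. Then there is a closed connected symplectic $6$-manifold $N$ with a free action, and with disjoint summable submanifolds $S_i\cong\eps_iT_{m_i}$, such that:
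\begin{enumerate}
\item[(i)] the meridians of the $S_i$ are null-homotopic in $N-\bigcup S_i$;
\item[(ii)] the quotient of $\pi_1(N)$ by the class of an orbit is isomorphic to $G$;
\item[(iii)] in this quotient, $\pi_1(S_i)$ maps by $s\mapsto g_i$ and $\theta\mapsto1$, up to conjugacy.
\end{enumerate}
\end{prop}

The rest of this subsection is devoted to the proof.

\subsubsection{Two surface bundles}
Apply Lemma \ref{lem:bundle} to $G$. Choose two sections $\nu,\nu'$ and transverse loops representing the $h_i$, all of them disjoint. Insert a handle along each of the loops, and use \eqref{eq:handle} with $g=g_i$. We obtain a surface bundle $Y$, with fiber $\Sigma$, and an epimorphism $\pi_1(Y)\to G$ compatible with the maps to $\Z$. Let $\rho_i$ be the form of the $i$-th handle.

Let $U$ be the unit circle bundle of the vertical tangent bundle of $Y-\nu$. It is aspherical, and $\pi_1(U)\to G$ is onto. Consider the fiber product
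\[ P=\pi_1(U)\times_G\pi_1(U). \]
The kernel of $P\to\Z$ is $A\times_\pi A$, where $A$ is the fundamental group of the fiber of $U\to S^1$. Since $A$ is finitely generated and $\pi$ is finitely presented, the kernel of $A\to\pi$ is the normal closure of finitely many elements $n_j$. Following \cite{Mi}, we note that $A\times_\pi A$ is generated by the diagonal and the elements $(n_j,1)$. So it is finitely generated.

Lemma \ref{lem:bundle} now gives a surface bundle $B$, with fiber $\Sigma'$, and an epimorphism $\pi_1(B)\to P$. Its two components are induced by maps $B\to U$, which by homotopy lifting may be taken smooth and fiber-preserving. Projecting to $Y$, we get fiber-preserving maps
\[ p_1,p_2\colon B\to Y-\nu \]
with the following properties.
\begin{enumerate}
\item[(a)] The pull-back of the vertical tangent bundle under $p_j$ is trivial.
\item[(b)] Each $p_j$ maps $\pi_1(\Sigma')$ onto $\pi_1(\Sigma-\nu)$.
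\item[(c)] The pair $(p_1,p_2)$ maps $\pi_1(B)$ onto $\pi_1(Y)\times_G\pi_1(Y)$.
\end{enumerate}

By (b), there is a section of $B$ whose image under $p_1$ is homotopic to $\nu'$. After a fiber-preserving homotopy, $p_1=\nu'\circ t$ on a neighborhood of this section. Insert a handle along the section, and compose $p_1,p_2$ with the collapsing map. We keep the notation $B,\Sigma',p_j$. Properties (a)--(c) persist, and in addition:
\begin{enumerate}
\item[(d)] On the handle of $B$, we have $p_1=\nu'\circ t$.
\end{enumerate}
Denote the two curves in this handle by $a',b'$, and its form by $\beta$.

\subsubsection{A cap for $B$}
There is a Lefschetz fibration $X\to S^2$ with fiber $\Sigma'$ that has a section, whose monodromy group is the full mapping class group, and whose vanishing cycles normally generate $\pi_1(\Sigma')$. Indeed, the chain relation \cite{FM} writes the boundary twist of $\Sigma'-D^2$ as a product of positive non-separating twists, and one multiplies sufficiently many conjugates of this relation. The complement of a regular fiber in $X$ is simply connected. By \cite[Theorem 10.2.18]{GS}, $X$ has a symplectic form $\om_X$ that is positive on the fibers. We may take its class to be rational.

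Choose a loop of regular values along which the pull-back of $X$ is isomorphic to $B$. This gives an embedding $B\hookrightarrow X\times S^1$ over $S^1$, with trivial normal bundle. Its complement fibers over $S^1$ with simply connected fibers. In particular, the meridian of $B$ and the push-offs of all loops in $\Sigma'$ are null-homotopic in the complement. Let $\sigma_B$ be the pull-back of $\om_X$ to $B$.

\subsubsection{The symplectic manifold $N$}
By Thurston's construction \cite{Th}, the Poincar\'e dual of $\nu$ is represented by a closed form $\sigma_Y$ on $Y$ that is positive on the fibers. It is exact on $Y-\nu$. Consider the $5$-manifold
\[ Z=B\times_{S^1}Y, \]
and let $B_0,B_1,B_2\subset Z$ be the graphs of $\nu\circ t$, $p_1$ and $p_2$. Their normal bundles are trivial, and $B_0$ is disjoint from the other two. Fix an integer $C$ so large that
\[ \sigma''=C\sigma_B+\sigma_Y \]
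is positive on the fibers of all three graphs. On each of them, $\sigma''$ is cohomologous to $C\sigma_B$. For small $\eps_i>0$, the closed form
\[ \sigma'=\sigma''+\sum_i\eps_i\,\rho_i\wedge\beta \]
is again symplectic on the fibers $\Sigma'\times\Sigma$ of $Z$. By (d), it agrees with $\sigma''$ on $B_0$ and $B_1$.

Let $V_i\subset Z$ be the fiber product of $a'\times S^1$ in the handle of $B$ with $a\times S^1$ in the $i$-th handle of $Y$. These are disjoint $3$-tori with trivial normal bundles, and they miss $B_0$ and $B_1$. Choose coordinates $(s,\theta,t')$ on $V_i$, with $s\in a$, $\theta\in a'$ and $t=k_it'$, where $k_i=d(h_i)$. The form $\sigma'$ is positive on the $2$-tori $t'=\on{const}$, and its class on $V_i$ is that of
\[ \eps_i\,ds\wedge d\theta+(x_i\,ds+y_i\,d\theta)\wedge dt', \]
with rational numbers $x_i,y_i$ that do not depend on the $\eps_i$. Choose a small $c>0$ such that $x_i,y_i\in ck_i\Z$ for all $i$, and put $\eps_i=ck_i/m_i$.

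Using \eqref{eq:susp} with this value of $c$, we get three symplectic manifolds with free actions:
\[ N'=(Z,\sigma')\times S^1,\qquad N''=(Z,\sigma'')\times S^1,\qquad N_X=(X\times S^1,C\om_X)\times S^1 . \]
Apply Lemma \ref{lem:moser} to $V_i$, and substitute $\phi+(x_is+y_i\theta)/(ck_i)$ for $\phi$. This identifies $S_i=V_i\times S^1\subset N'$ with $\eps_iT_{m_i}$. The substitution changes the loops $s,\theta$ only by multiples of the orbit.

The same lemma identifies the following summable submanifolds with $B\times S^1\subset N_X$, by maps isotopic to the obvious ones: $B_0\times S^1$ and $B_1\times S^1$ in $N'$, and $B_0\times S^1$ and $B_2\times S^1$ in $N''$. Sum each of $N',N''$ with a copy of $N_X$ along $B_0\times S^1$, and call the results $\widehat N',\widehat N''$. Finally, let $N$ be the sum of $\widehat N'$ and $\widehat N''$ along $B_1\times S^1\cong B_2\times S^1$.

\subsubsection{The fundamental group}
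We first show that the remaining meridians are trivial. Recall that if a torus meets a submanifold of codimension $2$ transversally in one point, then the meridian is conjugate to the commutator of the two generators of the torus, or to its inverse.

For $S_i$, use a torus $b'\times b\subset\Sigma'\times\Sigma$, with $b$ in the $i$-th handle. It meets $V_i$ once, and it misses $B_0$, $B_1$ and the other $V_j$. One of its generators is $b'\times\{x\}$, with $x\in b-a$. Move $x$ to a point near $\nu$, avoiding $\nu'$ and all the curves $a$. By (d), the loop stays in the complement of $B_1$ and of the $V_j$. It ends as a push-off of a loop in $\Sigma'\subset B_0$, which is null-homotopic in the cap. This proves (i).

For $B_1$, use (b) to find a loop $\ell\colon S^1\to\Sigma'$ such that $p_1\circ\ell$ is homotopic in $\Sigma-\nu$ to a non-separating simple closed curve. Pull $Z$ back along $\ell$. Then $B_1$ becomes the graph of $p_1\circ\ell$ in $S^1\times\Sigma$. After an isotopy supported away from $S^1\times\{\nu\}$, it is the graph of the simple curve. Let $b_0\subset\Sigma-\nu$ be a curve that crosses the simple curve once and passes through a point $x$ near $\nu$. The torus $S^1\times b_0$ meets the graph once, and its generator $S^1\times\{x\}$ is again null-homotopic in the cap. Hence the meridian of $B_1\times S^1$ is trivial in its complement in $\widehat N'$.

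We may now apply Lemma \ref{lem:sum} to all three sums, working modulo the class of an orbit. The group $\pi_1(Z)$ is an extension of $\pi_1(Y)$ by $\pi_1(\Sigma')$, and the sum with $N_X$ kills precisely $\pi_1(\Sigma')$. Thus $\widehat N'$ and $\widehat N''$ both give the group $\pi_1(Y)$, and $N$ gives the push-out of
\[ \pi_1(Y)\xleftarrow{\ p_1\ }\pi_1(B)\xrightarrow{\ p_2\ }\pi_1(Y). \]
By (c), the push-out identifies two elements of the two copies whenever they have the same image in $G$. It is therefore $G$, which is (ii). Property (iii) follows by projecting $V_i$ to $Y$ and using \eqref{eq:handle}. This completes the proof of Proposition \ref{prop:N}. \qed

\subsection{The classification}
\begin{thm}\label{th:main}
Let $G$ be a group, let $g_1,\ldots,g_r\in G$ with $r\ge0$, and let $n\ge3$. The following are equivalent.
\begin{enumerate}
\item There is a closed connected symplectic $2n$-manifold $M$ with $\pi_1(M)\cong G$, carrying a non-Hamiltonian symplectic circle action with finite, non-empty fixed point set, such that each $g_i$ is represented by an orbit.
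\item There is an epimorphism $d\colon G\to\Z$ with finitely presented kernel, such that each $g_i$ has finite order and commutes with some element outside $\ker d$.
\end{enumerate}
\end{thm}
\begin{proof}
Proposition \ref{prop:nec} shows that (1) implies (2). For the converse, we may add the identity element to the list, and so assume $r\ge1$. Let $m_i$ be the order of $g_i$, and choose $h_i$ commuting with $g_i$ such that $d(h_i)>0$. Let $N$ be given by Proposition \ref{prop:N}, and let $M$ be its sum with the manifolds $\eps_iK_{m_i}$ along the tori $S_i$.

The fixed point set of $M$ is finite and non-empty. The action is not Hamiltonian, since a parallel copy of $S_1$ is a closed invariant symplectic submanifold without fixed points. By Lemma \ref{lem:sum} and Proposition \ref{prop:K}(i), the $i$-th sum kills the classes $\phi,\theta,s^{m_i}$ of $S_i$. Killing $\phi$ turns $\pi_1(N)$ into $G$, in which $\theta$ and $s^{m_i}$ are already trivial. Thus $\pi_1(M)\cong G$, and $g_i$ is represented by an orbit by Proposition \ref{prop:K}(ii).

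This settles $n=3$. For $n>3$, multiply by $n-3$ rotating $2$-spheres, and use the orbits lying over the poles.
\end{proof}

For example, take $G=\pi\times\Z$. Then any finite collection of torsion elements, in any finitely presented group $\pi$, is represented by orbits in dimension six. On the other hand, a non-abelian free group never occurs as $\pi_1(M)$.

\section{Reduced spaces of free actions}\label{sec:free}
In this section we consider free actions on closed connected symplectic manifolds, with a moment map $\Phi\colon M\to\R/\Z$ whose fibers are connected. The reduced spaces $\Phi^{-1}(t)/S^1$ are then all diffeomorphic.

\begin{thm}\label{th:betti}
An integer $b$ is the second Betti number of the reduced spaces of such an action with contractible orbits if and only if $b\ge2$. Every $b\ge2$ occurs with $\dim M=8$, and $b=2$ does not occur in lower dimension.
\end{thm}

The exclusion of $b=1$ is due to \cite{HK}; we include the argument below. The examples rest on the Torelli theorem and the surjectivity of the period map for K3 surfaces \cite[Chapter VIII]{BHPV}, together with Yau's theorem. We use these in the following form, as do \cite{MT,Zw}. Let $\Lambda$ be the K3 lattice, and call $\delta\in\Lambda$ a \emph{root} if $\delta^2=-2$. Let $\mathcal P$ be the manifold of pairs $(\kappa,\Pi)$, where $\kappa\in\Lambda_\R$ has $\kappa^2>0$ and $\Pi\subset\kappa^\perp$ is an oriented positive $2$-plane, such that no root is orthogonal to both $\kappa$ and $\Pi$. Then there is a smooth bundle of K3 surfaces over $\mathcal P$, whose bundle of second cohomology lattices is identified with $\Lambda$, and a smooth family of K\"ahler forms on the fibers, in the classes $\kappa$. The isometry group of $\Lambda$ acts on this bundle, preserving the forms and inducing its natural actions on $\mathcal P$ and $\Lambda$.

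\subsection{Two commuting isometries}
Write $\Lambda=\Lambda'\oplus\Lambda''$. Here $\Lambda''=E_8(-1)^2$, and $\Lambda'$ is the sum of three hyperbolic planes, with standard bases $(e_1,f_1)$, $(e_2,f_2)$ and $(u,v)$. Put
\[ \kappa=u+2v,\qquad w=u-2v, \]
so that $\kappa^2=4$, $w^2=-4$, $\kappa\cdot w=0$ and $\kappa\cdot v=1$. For $e$ isotropic and $a\perp e$, the Eichler transvection is
\[ E_{e,a}(x)=x+(x\cdot a)\,e-(x\cdot e)\,a-\tfrac12 a^2\,(x\cdot e)\,e . \]
Define isometries of $\Lambda$ by
\[ A_1=(E_{e_1,v}E_{e_2,w})\oplus(-1),\qquad A_2=E_{e_2,v}\oplus1 . \]
They commute. Indeed, $E_{e_2,v}$ commutes with every $E_{e_2,a}$, and it commutes with $E_{e_1,v}$ since $e_1,e_2,v$ span an isotropic subspace. Both isometries fix $e_1$ and $e_2$, and $A_i\kappa=\kappa+e_i$.

\begin{lemma}\label{lem:inv}
The fixed subspace of $A_1$ on $\Lambda_\R/\R e_1$ has dimension $2$.
\end{lemma}
\begin{proof}
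Suppose $(A_1-1)x\in\R e_1$. Clearly $x\in\Lambda'_\R$. Modulo $e_1,e_2$, the map $A_1-1$ kills $u,v$ and takes $f_1,f_2$ to the independent vectors $-v,-w$. Hence $x$ lies in the span of $u,v,e_1,e_2$. On this span,
\[ (A_1-1)x=(x\cdot v)\,e_1+(x\cdot w)\,e_2 . \]
The solutions are therefore spanned by $\kappa,e_1,e_2$.
\end{proof}

\begin{lemma}\label{lem:periods}
Put $\kappa_t=\kappa+t_1e_1+t_2e_2$. There is a smooth map $\R^2\to\mathcal P$ of the form $t\mapsto(\kappa_t,\Pi_t)$, which intertwines the two unit translations with $A_1$ and $A_2$.
\end{lemma}
\begin{proof}
The restrictions of $A_1,A_2$ to $\Lambda'_\R$ are commuting and unipotent. They extend to an isometric action $t\mapsto A(t)$ of $\R^2$ on $\Lambda'_\R$, which fixes $e_1,e_2$ and satisfies $A(t)\kappa=\kappa_t$. Choose $h\in\Lambda''_\R$ with $|h^2|<1$ and with $0<|h\cdot\delta|<\tfrac12$ for all roots $\delta\in\Lambda''$. For vectors $q_i\in\kappa^\perp\cap\Lambda'_\R$ close to $e_i+f_i$, let $\Pi_t$ be the plane with oriented basis
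\begin{equation}\label{eq:plane}
A(t)q_1+\cos(\pi t_1)\,h,\qquad A(t)q_2+\sin(\pi t_1)\,h .
\end{equation}
It is positive, orthogonal to $\kappa_t$, and has the required equivariance. It remains to avoid the roots $\delta=\delta'+\delta''$.

Suppose first that $\delta\cdot\kappa_t=0$ for all $t$. Then $\delta'\in\Z e_1+\Z e_2+\Z w$. Since $w^2=-4$, the coefficient of $w$ vanishes, and $\delta''$ is a root. The pairings of $\delta$ with the vectors \eqref{eq:plane} form the vector
\[ (\delta'\cdot q_1,\ \delta'\cdot q_2)+(h\cdot\delta'')\,(\cos\pi t_1,\ \sin\pi t_1). \]
The first summand is zero or has length greater than $\tfrac12$, while the second has length strictly between $0$ and $\tfrac12$. Hence the sum is non-zero.

For any other root we have $\delta'\ne0$, and the set of $t$ with $\delta\cdot\kappa_t=0$ is empty or a line. For each such $t$, the vector $A(t)^{-1}\delta'$ is a non-zero element of $\kappa^\perp$. Thus $\delta\perp\Pi_t$ imposes two independent affine conditions on $(q_1,q_2)$. As $t$ runs over the line, these exclude a set of measure zero. There are countably many roots, so a generic choice of $(q_1,q_2)$ will do.
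\end{proof}

\subsection{Proof of Theorem \ref{th:betti}}
Suppose first that $M$ has dimension $2n$ and contractible orbits. Since $\Phi$ is a fibration, the orbits are contractible in the level sets. Hence the Euler class $e$ of the level set takes the value $1$ on some sphere in the reduced space. By the Duistermaat--Heckman theorem, the reduced symplectic classes lie on a line $\kappa+te$. Their volume is a periodic polynomial in $t$, and so is constant. Thus $e$ is not a multiple of $\kappa$, and $b\ge2$; in particular $n\ge3$. If $n=3$, then $e$ is a non-zero isotropic vector in $\kappa^\perp$, which forces $b\ge3$.

We turn to the case $b=2$. Pull back the universal family by the map of Lemma \ref{lem:periods}, and divide by $\Z^2$. This gives a bundle of K3 surfaces $Y\to\R^2/\Z^2$, with fiberwise symplectic forms $\om_t$ in the classes $\kappa_t$. The classes $e_1,e_2$ are invariant under the monodromy. Since the fibers are simply connected and the base is a surface, they extend to integral classes on $Y$. Let $M\to Y$ be the principal $T^2$-bundle with these Chern classes. Choose connection forms $\theta_1,\theta_2$, with curvature forms $R_i=d\theta_i$.

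As in \cite{FGM}, we look for a symplectic form
\[ \om=\sigma+dt_1\wedge\theta_1+dt_2\wedge\theta_2, \]
where $\sigma$ is a $2$-form on $Y$ extending the $\om_t$. Any such form is non-degenerate and invariant. It is closed if and only if
\[ \eta=d\sigma-dt_1\wedge R_1-dt_2\wedge R_2 \]
vanishes.

Start with an arbitrary extension $\sigma$. Modulo $dt_1\wedge dt_2$, we have $\eta=\sum dt_i\wedge\alpha_i$, where the restriction of $\alpha_i$ to a fiber represents $\partial_i\kappa_t-e_i=0$. Choose fiberwise primitives smoothly, by Hodge theory, and add the corresponding terms in $dt_1$ and $dt_2$ to $\sigma$. We may then assume $\eta=dt_1\wedge dt_2\wedge\alpha$. Since $\eta$ is closed, $\alpha$ is closed on the fibers, hence fiberwise exact. Adding a function times $dt_1\wedge dt_2$ to $\sigma$ gives $\eta=0$.

The second circle in $T^2$ acts freely on the $8$-manifold $M$, with moment map $t_2$ up to sign. Its orbits are contractible, because the $T^2$-bundle over a K3 fiber with Chern classes $e_1,e_2$ is simply connected. Each reduced space fibers over the $t_1$-circle, and its fiber is the circle bundle $P$ over a K3 surface with Euler class $e_1$. The Gysin sequence gives
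\[ H^1(P;\R)=0,\qquad H^2(P;\R)=\Lambda_\R/\R e_1 . \]
By the Wang sequence and Lemma \ref{lem:inv}, the reduced space has $b_2=2$.

Finally, let $b>2$. Choose $b-2$ disjoint sections of the fibration $M/S^1\to\R/\Z$. Their pre-images in $M$ are invariant symplectic $2$-tori. Each has a neighborhood $T^2\times B^6$, with the product form and with the circle acting on the first factor. Blowing up the origin in each $B^6$ keeps the action free and leaves $\pi_1(M)$ unchanged. It blows up each reduced space at $b-2$ points, which raises $b_2$ to $b$. \qed

\begin{remark}
Theorem \ref{th:betti} does not decide which values occur when $\dim M=6$. The argument above gives $b\ge3$ in that case, and blow-ups of Kotschick's examples give all $b\ge22$. We do not know the smallest value. It depends on the geography of symplectic $4$-manifolds with $b_2^+\ge2$ and small second Betti number.
\end{remark}

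\end{document}
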